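\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Hypersurfaces with nonnegative Ricci curvature]
{The topology of hypersurfaces of the sphere with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed hypersurface immersed in $\Sph^{n+1}$, $n\geq 3$, with nonnegative Ricci curvature is simply connected, unless it covers an isoparametric product $\Sph^1(r)\times \Sph^{n-1}(\sqrt{1-r^2})$. We also bound its Betti numbers in terms of $n$ alone. Nothing is assumed about the mean curvature. If the hypersurface is minimal and its Ricci curvature is positive, we show that it is embedded.
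\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $f:M^n\to \Sph^{n+1}\subset\R^{n+2}$ be an immersion of a closed connected manifold into the unit sphere, with principal curvatures $\kappa_1\geq\dots\geq\kappa_n$ and mean curvature $H=\sum\kappa_i$. By the Gauss equation, the eigenvalues of the Ricci tensor of the induced metric are
\begin{equation}\label{eq:ric}
r_i=\sum_{j\neq i}(1+\kappa_i\kappa_j)=n-1+H\kappa_i-\kappa_i^2 .
\end{equation}
We ask what the condition $\Ric\geq0$ says about the topology of $M$. In Euclidean or hyperbolic space it forces the second fundamental form to be semidefinite, so the question belongs to the theory of convex hypersurfaces that begins with Hadamard. In the sphere there is no such reduction.

Conditions on the sectional curvature are well understood. Do Carmo and Warner \cite{CW} showed that a closed hypersurface with sectional curvature at least $1$ is an embedded sphere. Moore \cite{Mo} proved that a closed submanifold of codimension two in $\R^{n+2}$, $n\ge3$, with positive sectional curvature is a homotopy sphere. For the nonnegative case see Florit and Ziller \cite{FZ}. The known results for Ricci curvature are pinching theorems. Ejiri \cite{E} classified the simply connected minimal submanifolds with $n\geq4$ and $\Ric\geq n-2$. The closest work to ours is that of Dajczer and Vlachos \cite{DV} and Dajczer, Jimenez and Vlachos \cite{DJV}, who restrict the topology when the Ricci curvature is bounded below by a certain positive function of the mean curvature.

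Isoparametric hypersurfaces, that is, those with constant principal curvatures, show that the class $\Ric\geq0$ is large. Write $g$ for the number of distinct principal curvatures. The minimal member of a family with $g=2,3$ or $4$ has positive Ricci curvature when all multiplicities are at least two; see Qian, Tang and Yan \cite{QTY}. These examples are simply connected. The products $\Sph^1(r)\times\Sph^{n-1}(\sqrt{1-r^2})$ have $\Ric\geq0$. Cartan's hypersurfaces in $\Sph^4$, whose fundamental group is the quaternion group, have a negative Ricci eigenvalue. Our main theorem shows that this pattern holds for all hypersurfaces.

\begin{theorem}\label{th:main}
Let $f:M^n\to\Sph^{n+1}$, $n\geq3$, be an immersion of a closed connected manifold with $\Ric\geq0$.
\begin{enumerate}
\item[i.] Either $M$ is simply connected, or $f$ is a finite covering of a product $\Sph^1(r)\times\Sph^{n-1}(\sqrt{1-r^2})$. In particular $M$ is simply connected if $\Ric>0$ at one point.
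\item[ii.] Over every field, the Betti numbers of $M$ satisfy
\[\sum_{k=0}^n b_k(M)\leq 300\,n^4(4n)^{n/2}.\]
\end{enumerate}
\end{theorem}

To our knowledge neither statement was known, even for $\Ric>0$. Neither follows from intrinsic geometry and differential topology alone. Three-dimensional lens spaces have metrics of constant positive curvature, and they immerse in $\Sph^4$. Connected sums of arbitrarily many copies of $S^p\times S^q$, $p,q\geq2$, embed in $\Sph^{p+q+1}$, and Sha and Yang \cite{SY} gave them metrics of positive Ricci curvature. Thus Gromov's Betti number theorem \cite{G} does not extend from sectional to Ricci curvature in general, but it does so for hypersurfaces of the sphere. Part i fails for $n=2$, because $\Sph^3$ contains many flat tori \cite{P}. The constant in part ii is not optimal. We do not know whether simple connectivity holds for all closed submanifolds of codimension two in $\R^{n+2}$ with $\Ric>0$.

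For minimal hypersurfaces the other conclusion of Hadamard's theorem also survives.

\begin{theorem}\label{th:emb}
A minimal immersion $f:M^n\to\Sph^{n+1}$, $n\geq2$, of a closed connected manifold with $\Ric>0$ is an embedding.
\end{theorem}

The coverings of the minimal product $\Sph^1\times\Sph^{n-1}$ show that $\Ric\geq0$ is not sufficient here.

The paper is arranged as follows. In section \ref{sec2} we write the average number of critical points of a height function as an integral over $M$, following Chern and Lashof \cite{CL}. The plan of comparing the integrands for different indices point by point is Moore's \cite{Mo}. His comparison needs all the numbers $1+\kappa_i\kappa_j$ to be nonnegative. In section \ref{sec3} we replace it by an integration by parts in the normal plane, which brings in exactly the Ricci eigenvalues $r_1$ and $r_n$. Section \ref{sec4} treats the case of equality and ends with the proof of Theorem \ref{th:main}. Theorem \ref{th:emb} is proved in section \ref{sec5}. Two elementary lemmas are postponed to section \ref{App}.

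\section{The Morse inequalities for height functions on a hypersurface of the sphere}
\label{sec2}

In sections \ref{sec2}, \ref{sec3} and \ref{sec4} we assume $n\geq3$. Let $\nu$ be a local unit normal and let $A=-d\nu$ be the shape operator. For $w\in\R^{n+2}$, a point $p$ is critical for the height function $h_w=\langle f,w\rangle$ exactly when
\[w=-\sigma f(p)-\tau\nu(p)\]
for some $\xi=(\sigma,\tau)\in\R^2$. The Hessian of $h_w$ at $p$ is then $\sigma-\tau A$. We denote its index by $\operatorname{ind}(\xi)$. For $\xi=(\cos t,\sin t)$, its determinant is the Jacobian of the map onto the parallel hypersurface at distance $t$.

Let $\gamma$ be the standard Gaussian probability measure on $\R^2$, and define
\begin{equation}\label{eq:IG}
\begin{aligned}
I(p)&=\int_{\{\operatorname{ind}\leq1\}}\det(\sigma-\tau A)\,d\gamma,\\
G(p)&=\int_{\{2\leq\operatorname{ind}\leq n-2\}}|\det(\sigma-\tau A)|\,d\gamma .
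\end{aligned}
\end{equation}
The first integrand carries a sign. Both functions are continuous on $M$ and independent of the choice of $\nu$.

\begin{lemma}\label{lem:morse}
We have
\begin{equation}\label{eq:morse}
(2\pi)^{-n/2}\int_M I\leq1,\qquad
\sum_{k=2}^{n-2}b_k(M)\leq(2\pi)^{-n/2}\int_M G .
\end{equation}
If $M$ is not simply connected, then $\int_M I\leq0$.
\end{lemma}

\begin{proof}
The map $(p,w)\mapsto w$ from the normal bundle of $M$ in $\R^{n+2}$ to $\R^{n+2}$ has Jacobian $|\det(\sigma-\tau A)|$. By Sard's theorem $h_w$ is a Morse function for almost every $w$. Let $N_k(w)$ be the number of its critical points of index $k$. The area formula gives
\begin{multline*}
(2\pi)^{-\frac{n+2}2}\int_{\R^{n+2}}N_k(w)e^{-|w|^2/2}\,dw\\
=(2\pi)^{-n/2}\int_M\int_{\{\operatorname{ind}=k\}}|\det(\sigma-\tau A)|\,d\gamma .
\end{multline*}
Hence the two normalized integrals in \eqref{eq:morse} are the Gaussian averages of $N_0-N_1$ and of $N_2+\dots+N_{n-2}$.

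The manifold $M$ has the homotopy type of a connected CW complex with $N_k$ cells of dimension $k$ \cite{Mi}. So $b_k\leq N_k$. The fundamental group of the $1$-skeleton is free of rank $N_1-N_0+1$, and it maps onto $\pi_1(M)$. Therefore $N_0-N_1\leq1$, and $N_0-N_1\leq0$ if $\pi_1(M)$ is nontrivial.
\end{proof}

\section{Integration by parts and pointwise estimates}
\label{sec3}

We now fix a point of $M$ at which $\Ric\geq0$. Put
\[a=\kappa_1,\qquad z=\kappa_n,\qquad \ell_\kappa(\xi)=\sigma-\kappa\tau .\]
Sums and products over $i$ run from $2$ to $n-1$. For $\tau>0$ the eigenvalues $\ell_{\kappa_1},\dots,\ell_{\kappa_n}$ are in increasing order, and for $\tau<0$ they are in decreasing order. So, up to a null set, $\{\operatorname{ind}\leq1\}$ is the sector
\[D=\{\ell_{\kappa_2}>0,\ \ell_{\kappa_{n-1}}>0\}.\]
The polynomial $Q=\prod_i\ell_{\kappa_i}$ is positive in $D$ and vanishes on $\partial D$. We introduce the measure $d\mu=Q\,d\gamma$ on $D$, so that
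\[I=\int\ell_a\ell_z\,d\mu ,\]
and we set
\[m=\int d\mu,\qquad m'=\int\frac{\tau^2}{|\xi|^2}\,d\mu,\qquad
T(\kappa)=\int\frac{\tau}{\ell_\kappa}\,d\mu \]
for $\kappa_{n-1}\leq\kappa\leq\kappa_2$. Since $\ell_\kappa\geq\min(\ell_{\kappa_2},\ell_{\kappa_{n-1}})$, the quotient $Q/\ell_\kappa$ has polynomial growth in $D$, uniformly in $\kappa$. Hence $T$ is finite and continuous. For $\kappa\neq\kappa'$,
\begin{equation}\label{eq:Tmono}
\frac{T(\kappa)-T(\kappa')}{\kappa-\kappa'}=\int\frac{\tau^2}{\ell_\kappa\ell_{\kappa'}}\,d\mu
\geq\frac{m'}{\sqrt{(1+\kappa^2)(1+\kappa'^2)}} .
\end{equation}
Finally let
\begin{equation}\label{eq:ab}
\alpha(\kappa)=(1+a\kappa)(\kappa-z),\qquad\beta(\kappa)=(1+z\kappa)(a-\kappa).
\end{equation}

\begin{lemma}\label{lem:ibp}
We have
\begin{equation}\label{eq:ibp}
I=r_1m+\sum_i\alpha(\kappa_i)T(\kappa_i)=r_nm-\sum_i\beta(\kappa_i)T(\kappa_i).
\end{equation}
\end{lemma}

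\begin{proof}
Let $v=(1,-a)$. Then $\ell_a=\langle v,\xi\rangle$ and $\partial_v\ell_\kappa=1+a\kappa$. Since $Q=0$ on $\partial D$, Gaussian integration by parts gives
\[I=\int_D\partial_v(\ell_zQ)\,d\gamma
=(1+az)m+\sum_i(1+a\kappa_i)\int\frac{\ell_z}{\ell_{\kappa_i}}\,d\mu .\]
Substituting $\ell_z=\ell_{\kappa_i}+(\kappa_i-z)\tau$ and using \eqref{eq:ric}, we get the first formula. The second follows by exchanging $a$ and $z$.
\end{proof}

Neither sum in \eqref{eq:ibp} has a fixed sign, so we take a convex combination of the two formulas. Consider the closed interval
\[K=\{\kappa\in[\kappa_{n-1},\kappa_2]:\ 1+a\kappa\geq0,\ 1+z\kappa\geq0\}.\]
It contains the mean $\bar\kappa=\frac1{n-2}\sum_i\kappa_i$. Indeed, $1+a\bar\kappa>0$ if $a\leq0$, while for $a>0$
\[0\leq r_1=(1+az)+(n-2)(1+a\bar\kappa)\leq(n-1)(1+a\bar\kappa).\]
In the same way $r_n\geq0$ gives $1+z\bar\kappa\geq0$.

Suppose that $a>z$ and $\kappa_0\in K$. Then $\alpha(\kappa_0)$ and $\beta(\kappa_0)$ are nonnegative, and their sum is $(a-z)(1+\kappa_0^2)>0$. We put $\varphi_j=\arctan\kappa_j$ for $0\leq j\leq n$, and
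\begin{equation}\label{eq:Lambda}
\begin{aligned}
\lambda&=\frac{\beta(\kappa_0)}{\alpha(\kappa_0)+\beta(\kappa_0)}\in[0,1],\\
\Lambda&=\sum_i\sin^2(\varphi_i-\varphi_0)\cos(\varphi_i+\varphi_0-\varphi_1-\varphi_n).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:key}
If $a>z$, there is $\kappa_0\in K$ such that
\begin{equation}\label{eq:key}
I\geq\big(\lambda r_1+(1-\lambda)r_n\big)m+m'\Lambda\sec\varphi_1\sec\varphi_n .
\end{equation}
\end{proposition}

\begin{proof}
If $T$ has a zero in $K$, let $\kappa_0$ be this zero. If $T>0$ on $K$, let $\kappa_0=\min K$. If $T<0$ on $K$, let $\kappa_0=\max K$. Put $q=\lambda\alpha-(1-\lambda)\beta$. By Lemma \ref{lem:ibp},
\begin{equation}\label{eq:split}
\begin{aligned}
I={}&\big(\lambda r_1+(1-\lambda)r_n\big)m+T(\kappa_0)\sum_iq(\kappa_i)\\
&+\sum_iq(\kappa_i)\big(T(\kappa_i)-T(\kappa_0)\big).
\end{aligned}
\end{equation}
Lemma \ref{lem:A1} shows that
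\[q(\kappa)=\frac{(\kappa-\kappa_0)L(\kappa)}{1+\kappa_0^2},\]
where $L$ is the affine function with
\[L(a)=(1+a^2)(1+z\kappa_0),\qquad L(z)=(1+z^2)(1+a\kappa_0).\]
In particular $L\geq0$ on $[z,a]$.

We claim that $T(\kappa_0)\sum_iq(\kappa_i)\geq0$. Reversing $\nu$ exchanges the cases $T(\kappa_0)>0$ and $T(\kappa_0)<0$, so we may assume $T(\kappa_0)>0$ and $\kappa_0=\min K$. If $\kappa_0=\kappa_{n-1}$, then every $q(\kappa_i)$ is nonnegative. Otherwise one of the two inequalities defining $K$ fails just to the left of $\kappa_0$. It cannot be $1+z\kappa\geq0$, for this would require $z>0$, and then $1+z\kappa>0$ on $[z,a]$. Hence $1+a\kappa_0=0$. So $L(z)=0$ and $L$ is nondecreasing. Since $\bar\kappa\in K$,
\[\sum_i(\kappa_i-\kappa_0)L(\kappa_i)\geq L(\kappa_0)\sum_i(\kappa_i-\kappa_0)
=(n-2)L(\kappa_0)(\bar\kappa-\kappa_0)\geq0 .\]
This proves the claim.

By \eqref{eq:Tmono}, the $i$th term of the last sum in \eqref{eq:split} is at least
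\[\frac{m'(\kappa_i-\kappa_0)^2L(\kappa_i)}{\sec^3\varphi_0\,\sec\varphi_i}\geq0 .\]
We have $\kappa_i-\kappa_0=\sec\varphi_i\sec\varphi_0\sin(\varphi_i-\varphi_0)$. With \eqref{eq:Ltrig}, the last quotient becomes
\[m'\sec\varphi_1\sec\varphi_n\,\sec^2\varphi_i\,\sin^2(\varphi_i-\varphi_0)\cos(\varphi_i+\varphi_0-\varphi_1-\varphi_n).\]
Dropping the factor $\sec^2\varphi_i\geq1$ gives \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{th:point}
At a point where $\Ric\geq0$ we have $I\geq0$ and
\begin{equation}\label{eq:GI}
G\leq3\pi^4n^4(4n)^{n/2}\,I .
\end{equation}
If $I=0$, then one of the following holds:
\begin{enumerate}
\item[(a)] the principal curvatures are $c,\dots,c,-1/c$ for some $c\neq0$;
\item[(b)] $\kappa_2=\dots=\kappa_{n-1}=0$ and $\kappa_1\kappa_n=-(n-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $a=z$, then $G=0$ and $I=r_1m>0$. Assume $a>z$, and put
\[\delta=\varphi_2-\varphi_{n-1},\qquad\theta=\arcsin\frac1{\sqrt n}.\]
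By Lemma \ref{lem:A2},
\begin{equation}\label{eq:A2}
\delta\leq\pi-2\theta,\qquad\Lambda\geq\frac{\delta^3}{2\pi^4n^{5/2}} .
\end{equation}
In particular $I\geq0$ by \eqref{eq:key}.

Let $W=\prod_{j=1}^n\sec\varphi_j$ and $\rho_k=\int|\xi|^kd\gamma$, so that $\rho_n=n\rho_{n-2}$. In polar coordinates $\xi=|\xi|(\cos t,\sin t)$ we have $\ell_{\kappa_j}=|\xi|\sec\varphi_j\cos(t+\varphi_j)$. The sector $D$ corresponds to the interval $J=(-\frac\pi2-\varphi_{n-1},\frac\pi2-\varphi_2)$, of length $\pi-\delta\geq2\theta$, and
\[m'\sec\varphi_1\sec\varphi_n=\frac{W\rho_{n-2}}{2\pi}\int_J\sin^2t\,\prod_i\cos(t+\varphi_i)\,dt .\]
On the interval of length $\theta$ with the same center as $J$, each cosine is at least $\sin\frac\theta2\geq(2\sqrt n)^{-1}$. The integral of $\sin^2t$ over any interval of length $\theta$ is at least $\int_{-\theta/2}^{\theta/2}\sin^2t\,dt\geq\frac23\sin^3\frac\theta2$. Hence \eqref{eq:key} and \eqref{eq:A2} give
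\begin{equation}\label{eq:Ilow}
I\geq\frac{W\rho_{n-2}}{3\pi}\,(2\sqrt n)^{-(n+1)}\,\frac{\delta^3}{2\pi^4n^{5/2}} .
\end{equation}

If $n=3$, then $G=0$. If $n\geq4$, then $2\leq\operatorname{ind}\leq n-2$ means, up to a null set, that $\ell_{\kappa_2}$ and $\ell_{\kappa_{n-1}}$ have opposite signs. This happens for $t$ in two arcs of length $\delta$, and there $|\cos(t+\varphi_2)\cos(t+\varphi_{n-1})|\leq\delta^2/4$. Bounding the other cosines by $1$, we find
\[G\leq\frac{W\rho_n\delta^3}{4\pi}.\]
Comparison with \eqref{eq:Ilow} proves \eqref{eq:GI}.

Now let $I=0$. By \eqref{eq:Ilow} we have $\delta=0$, so $\kappa_2=\dots=\kappa_{n-1}=\kappa_0=:c$. By \eqref{eq:key},
\[\beta(c)\,r_1=\alpha(c)\,r_n=0 .\]
If $r_1=r_n=0$, then $0=r_1-r_n=(n-2)c(a-z)$. So $c=0$, and $r_1=0$ gives (b). Otherwise we may assume $r_n>0$, after reversing $\nu$ if necessary. Then $\alpha(c)=0$, hence $\beta(c)>0$ and
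\[0=r_1=(1+az)+(n-2)(1+ac).\]
The equation $\alpha(c)=0$ says that $c=z$ or $1+ac=0$. In both cases $1+az=1+ac=0$, which is (a).
\end{proof}

\section{Simple connectivity and rigidity}
\label{sec4}

It remains to find the closed hypersurfaces on which $I$ vanishes identically. The two alternatives of Theorem \ref{th:point} are treated separately.

\begin{lemma}\label{lem:a}
If (a) holds at every point of $M$, then $f$ is a finite covering of a product $\Sph^1(r)\times\Sph^{n-1}(\sqrt{1-r^2})$.
\end{lemma}

\begin{proof}
Locally $A=c\,\mathrm{Id}+(c'-c)\,e\otimes e$, where $c'=-1/c\neq c$, and the function $c$ and the unit vector field $e$ are smooth. Let $X,Y\perp e$ be linearly independent. The component orthogonal to $e$ of the Codazzi equation $(\nabla_XA)Y=(\nabla_YA)X$ reads $X(c)Y=Y(c)X$. Thus $X(c)=X(c')=0$. The equation $(\nabla_XA)e=(\nabla_eA)X$ now becomes
\[(c'-c)\nabla_Xe=e(c)X+(c'-c)\langle\nabla_ee,X\rangle e .\]
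Hence $\nabla_ee=0$ and $\nabla_Xe=\eta X$ with $\eta=e(c)/(c'-c)$.

The sectional curvature of a plane containing $e$ is $1+cc'=0$. So $\eta'+\eta^2=0$ along the geodesics tangent to $e$. These geodesics are defined for all time, which forces $\eta=0$. Therefore $c$ is locally constant, and $f$ is isoparametric with two principal curvatures, of multiplicities $1$ and $n-1$. By Cartan's classification (see \cite{CR}), $f(M)$ lies in a product of the stated form. A local isometry between closed connected manifolds is a finite covering.
\end{proof}

\begin{lemma}\label{lem:b}
Alternative (b) cannot hold at every point of $M$.
\end{lemma}

\begin{proof}
Suppose that it does. We use the Gauss parametrization, as in \cite{DG}. On the universal cover $\widetilde M$ the Gauss map $\nu:\widetilde M\to\Sph^{n+1}$ is globally defined and has constant rank two. Locally it is a submersion onto a surface $V\subset\Sph^{n+1}$, whose tangent plane at $\nu(p)$ is the image $E$ of $A_p$. The vector $f(p)$ is a unit normal to $V$ there. Since $d\nu=-A$, the shape operator of $V$ in this direction is $(A|_E)^{-1}$, with determinant $-1/(n-1)$.

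As $p$ moves in a fiber of $\nu$, which has dimension $n-2$, the vector $f(p)$ fills an open subset of the unit sphere in the $(n-1)$-dimensional normal space of $V$. The determinant of the shape operator of $V$ is a quadratic form in the normal vector. So it equals $-1/(n-1)$ for every unit normal. By the Gauss equation, the curvature of $V$ is
\[1+(n-1)\Big(-\frac1{n-1}\Big)=0 .\]
Thus the form $\langle d\nu,d\nu\rangle$ is locally the pullback of the Euclidean metric by a submersion to $\R^2$, and this submersion is unique up to a rigid motion. Since $\widetilde M$ is simply connected, these local maps continue to a submersion $\widetilde M\to\R^2$. Hence $\widetilde M$ is not compact.

Under (b) we have $\Ric\geq0$. By the theorem of Cheeger and Gromoll \cite{CG}, a noncompact universal cover of a closed manifold with $\Ric\geq0$ splits off a line isometrically. So the curvature operator of $M$ has a kernel. But its eigenvalues $1+\kappa_j\kappa_k$, $j\neq k$, are all equal to $1$ or $2-n$. This is a contradiction.
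\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $M$ is not simply connected. Then $\int_MI\leq0$ by Lemma \ref{lem:morse}, and $I\geq0$ by Theorem \ref{th:point}. So $I\equiv0$, and (a) or (b) holds at each point. The two sets so defined are closed. They are disjoint, because $\det A\neq0$ under (a) and $\det A=0$ under (b). Hence one of them is all of $M$, and part i follows from Lemmas \ref{lem:a} and \ref{lem:b}.

By \eqref{eq:morse} and \eqref{eq:GI},
\[\sum_{k=2}^{n-2}b_k(M)\leq3\pi^4n^4(4n)^{n/2}\,(2\pi)^{-n/2}\int_MI\leq3\pi^4n^4(4n)^{n/2}.\]
Part i and Poincar\'e duality give $b_0+b_1+b_{n-1}+b_n\leq4$. Since $3\pi^4<293$, part ii follows.
\end{proof}

\section{Embeddedness of minimal hypersurfaces}
\label{sec5}

In this section $n\geq2$, $H=0$ and $\Ric>0$. We study the function
\[F(p,q)=\tfrac12|f(p)-f(q)|^2=1-\cos d\]
on $M\times M$, where $d\in[0,\pi]$ is the spherical distance between $f(p)$ and $f(q)$. The second variation we use is Frankel's \cite{F}. Deducing injectivity from the connectedness of a set of pairs is an idea of Fulton and Hansen \cite{FH}; see \cite{FMR} for Riemannian versions.

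By \eqref{eq:ric} we can fix a number $B$ with
\[\max_{M}\max_j|\kappa_j|\leq B,\qquad0<B<\sqrt{n-1}.\]
Put $\omega=\sqrt{1+B^2}$. Note that $F=2/\omega^2$ exactly when $\tan\frac d2=1/B$.

\begin{lemma}\label{lem:bow}
If the distance between $p$ and $q$ in $M$ is $l\leq\pi/\omega$, then
\[|f(p)-f(q)|\geq\frac2\omega\sin\frac{\omega l}2 .\]
\end{lemma}

\begin{proof}
This is a case of Schur's comparison theorem. Let $x(s)$, $|s|\leq l/2$, be the image under $f$ of a unit speed geodesic from $p$ to $q$. Then $|x''|^2=1+\langle Ax',x'\rangle^2\leq\omega^2$. Hence $\langle x'(s),x'(0)\rangle\geq\cos\omega s$, and we integrate in $s$.
\end{proof}

\begin{lemma}\label{lem:index}
At a critical point of $F$ with $d>2\arctan\frac B{n-1}$, the Hessian of $F$ has at least two negative eigenvalues.
\end{lemma}

\begin{proof}
If $d=\pi$, the Hessian is negative definite on $T_pM$. Let $d<\pi$. Both tangent spaces are then mapped by $df$ onto the orthogonal complement of $f(p)$ and $f(q)$, and we identify them with it. Let $A_p$ and $A_q$ be the shape operators for the normals that point along the short arc towards the other point. Moving $p$ and $q$ along geodesics with the same initial velocity $v$, we obtain
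\[F''=-\sin d\,\Big(2\tan\frac d2\,|v|^2+\langle(A_p+A_q)v,v\rangle\Big).\]
The operator $A_p+A_q$ has trace zero, and its largest eigenvalue is at most $2B$. So its second largest eigenvalue is at least $-2B/(n-1)>-2\tan\frac d2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:emb}]
Since $B/(n-1)<1/B$, there is a regular value $\varepsilon\in(0,2/\omega^2)$ of $F$ such that Lemma \ref{lem:index} applies to every critical point in $\{F\geq\varepsilon\}$. These points form a compact set. After a $C^2$-small perturbation near this set, they are nondegenerate and have index at least two. So $M\times M$ is obtained, up to homotopy, from $\{F\leq\varepsilon\}$ by attaching cells of dimension at least two. It follows that $\{F\leq\varepsilon\}$ is connected.

By Lemma \ref{lem:bow}, this set contains no pair at distance $\pi/\omega$ in $M$. It contains the diagonal, so all its pairs are at distance less than $\pi/\omega$. If $f(p)=f(q)$, then $(p,q)$ is such a pair, and Lemma \ref{lem:bow} gives $p=q$.
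\end{proof}

\section{Appendix: two elementary lemmas}
\label{App}

We keep the notation of section \ref{sec3}, with $\Ric\geq0$, $a>z$ and $\kappa_0\in K$.

\begin{lemma}\label{lem:A1}
Let $L(\kappa)=(1-az)(1-\kappa\kappa_0)+(a+z)(\kappa+\kappa_0)$. Then
\[\lambda\alpha(\kappa)-(1-\lambda)\beta(\kappa)=\frac{(\kappa-\kappa_0)L(\kappa)}{1+\kappa_0^2}.\]
Moreover $L(a)=(1+a^2)(1+z\kappa_0)$, $L(z)=(1+z^2)(1+a\kappa_0)$, and
\begin{equation}\label{eq:Ltrig}
L(\kappa_i)=\frac{\cos(\varphi_i+\varphi_0-\varphi_1-\varphi_n)}{\cos\varphi_i\cos\varphi_0\cos\varphi_1\cos\varphi_n}.
\end{equation}
\end{lemma}

\begin{proof}
Expanding \eqref{eq:ab}, we find
\[\alpha+\beta=(a-z)(1+\kappa^2),\qquad\alpha=a(1+\kappa^2)+(1-az)\kappa-(a+z).\]
By the first identity,
\[(1+\kappa_0^2)\big(\lambda\alpha(\kappa)-(1-\lambda)\beta(\kappa)\big)
=(1+\kappa_0^2)\alpha(\kappa)-(1+\kappa^2)\alpha(\kappa_0).\]
By the second, the right side is $(\kappa-\kappa_0)L(\kappa)$. The other formulas follow from
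\[L(\kappa)=\operatorname{Re}\big[(1+\mathrm ia)(1+\mathrm iz)(1-\mathrm i\kappa)(1-\mathrm i\kappa_0)\big].\qedhere\]
\end{proof}

\begin{lemma}\label{lem:A2}
With $\theta=\arcsin(1/\sqrt n)$ and $\delta=\varphi_2-\varphi_{n-1}$, we have
\[\varphi_1-\varphi_n\leq\pi-2\theta,\qquad\Lambda\geq\frac{\delta^3}{2\pi^4n^{5/2}} .\]
\end{lemma}

\begin{proof}
By \eqref{eq:ric} the principal curvatures lie between the roots of $\kappa^2-H\kappa-(n-1)$. Write these roots as $1/u$ and $-1/u'$, with $u,u'>0$ and $uu'=\frac1{n-1}=\tan^2\theta<1$. Then
\[\pi-(\varphi_1-\varphi_n)\geq\arctan u+\arctan u'=\arctan\frac{u+u'}{1-uu'}\geq2\theta ,\]
because $u+u'\geq2\tan\theta$. This is the first inequality.

For the second, put
\[x=\varphi_2-\varphi_0,\qquad y=\varphi_0-\varphi_{n-1},\]
\[g_+=\tfrac\pi2-(\varphi_0-\varphi_n),\qquad g_-=\tfrac\pi2-(\varphi_1-\varphi_0).\]
Since $\kappa_0\in K$, these four numbers lie in $[0,\frac\pi2]$. Also $x+y=\delta$ and $g_++g_-\geq2\theta$. The angles $\psi_i=\varphi_i+\varphi_0-\varphi_1-\varphi_n$ satisfy
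\[\tfrac\pi2-\psi_i=g_++(\varphi_1-\varphi_i),\qquad\tfrac\pi2+\psi_i=g_-+(\varphi_i-\varphi_n),\]
and $\cos\psi_i$ is at least $\frac2\pi$ times the smaller of these two nonnegative numbers. So every term of $\Lambda$ is nonnegative, and we may assume $\delta>0$. Then $n\geq4$.

Reversing $\nu$ if necessary, we assume $g_-\geq g_+$, so that $g_-\geq\theta\geq1/\sqrt n$. Then
\[\cos\psi_2\geq\frac2\pi g_+,\qquad
\cos\psi_{n-1}\geq\frac2\pi\min(\delta,\theta)\geq\frac2\pi\cdot\frac{\delta}{\pi\sqrt n}.\]
Keeping only the terms $i=2$ and $i=n-1$, we get
\begin{equation}\label{eq:twoterms}
\Lambda\geq\Big(\frac2\pi\Big)^3\Big(x^2g_++\frac{y^2\delta}{\pi\sqrt n}\Big).
\end{equation}

Let $\varphi^*=\varphi_n+\frac\pi2$ and $s=g_++y=\varphi^*-\varphi_{n-1}$. We claim that $s\geq\delta/(2n)$. This is clear if $\varphi_2\leq\varphi^*$ or $s\geq\frac\pi4$, so assume that neither holds. Then $0<\varphi^*<\frac\pi2$, $z<0$ and $\kappa^*:=\tan\varphi^*=-1/z$. The inequality $r_n\geq0$ reads $\sum_{j=1}^{n-1}(\kappa_j-\kappa^*)\leq0$, whence
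\[\kappa_2-\kappa^*\leq(n-2)(\kappa^*-\kappa_{n-1}).\]
The left side is at least $(\varphi_2-\varphi^*)\sec^2\varphi^*$. Since $\varphi_{n-1}>-\frac\pi4$, we have $\sec^2\leq2\sec^2\varphi^*$ on $[\varphi_{n-1},\varphi^*]$. So the right side is at most $2(n-2)s\sec^2\varphi^*$. Therefore $\delta=(\varphi_2-\varphi^*)+s\leq(2n-3)s$, which proves the claim.

It follows that either $y\geq\delta/(4n)$, or else $g_+\geq\delta/(4n)$ and $x\geq\delta/2$. In both cases the last bracket in \eqref{eq:twoterms} is at least $\delta^3/(16\pi n^{5/2})$.
\end{proof}

\end{document}
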